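\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\RR{\mathcal{R}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{Toric degenerations of branching algebras in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the branching algebra of any morphism to a semisimple group has a toric degeneration over a $p$-adic base, compatible with any one positive grading. Stretched branching multiplicities are therefore always counted by finitely generated monoids. To preserve the full grading by weights, we use factorizations of the morphism which exist only modulo $p$. This gives equivariant toric degenerations for the plethysms $S_\lambda(S^d\C^2)$ with $d\le14$, for covariants of binary forms of degree at most $126$, and for the symmetric pairs $(E_6,C_4)$ and $(F_4,C_3A_1)$.
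\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\phi:H\to G$ be a morphism of connected reductive groups over $\C$. Write $\Delta_H,\Delta_G$ for the monoids of dominant weights, $U_H,U$ for maximal unipotent subgroups, and $R_G=\C[G]^U$. The multiplicity spaces for restriction along $\phi$ are the graded pieces of the branching algebra
\begin{equation}
R(\phi)=R_G^{U_H}=[R_H\otimes R_G]^H=\bigoplus_{(\mu,\lambda)\in\Delta_H\times\Delta_G}\Hom_H(V(\mu),V(\lambda)).
\end{equation}
For a submonoid $M\subset\Delta_H\times\Delta_G$, let $R(\phi,M)$ be the sum of the pieces indexed by $M$. The connected center of $G$ contributes only Laurent variables, so in the theorems below we take $G$ semisimple.

Manon \cite{M} asks for a finitely generated monoid with a map to $\Delta_H\times\Delta_G$ whose fibers count the multiplicities, together with an algebraic relation between this monoid and $R(\phi)$. He obtains both from toric degenerations when $\phi$ is a diagonal map or the inclusion of a Levi subgroup. We treat other morphisms by allowing the base of the degeneration to have mixed characteristic.

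\subsection{Degenerations over a $p$-adic base}

Throughout, $k=\overline{\mathbb F}_p$, and $\OO\subset\C$ is a discrete valuation ring with residue field $k$ and uniformizer $\varpi$.

\begin{definition}
A $p$-adic toric degeneration of a graded $\C$-algebra $R$ is a flat, finitely generated, graded algebra $\RR$ over some $\OO$, with graded isomorphisms
$$\RR\otimes\C\cong R,\qquad \RR\otimes k\cong k[S].$$
Here $S$ is a finitely generated submonoid of a lattice, and monomials are homogeneous.
\end{definition}

\noindent
By flatness, $\dim R_u$ is the number of elements of $S$ of degree $u$.

\begin{theorem}\label{all}
Let $\phi$ be arbitrary. For all but finitely many primes $p$, the following holds. If $M$ is finitely generated, and $R(\phi,M)$ is positively graded by an additive map $M\to\Z$, then it has a $p$-adic toric degeneration for this grading.
\end{theorem}

\noindent
This applies to $R(\phi)$ itself. It also applies to $M=\Z_{\ge0}(\mu,\lambda)$, where no weight information is lost. Thus every sequence $\dim\Hom_H(V(n\mu),V(n\lambda))$ is the Hilbert function of a finitely generated submonoid of a lattice. Stretched Kronecker and plethysm coefficients are special cases.

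\subsection{Factorizations modulo $p$}

A \emph{model} of $\phi$ is a morphism of split reductive groups over $\OO$ whose extension to $\C$ is conjugate to $\phi$. We write $\phi_k$ for its special fiber. This map may factor in ways that $\phi$ does not, for instance through the Frobenius map.

\begin{theorem}\label{factor}
Suppose that $\phi$ has a model such that $\phi_k$ has the same image as a composite of products of maps of the following kinds.
\begin{enumerate}
\item Maps whose branching algebra over $k$ has graded pieces of dimension at most one. All surjections, separable or not, are of this kind.
\item Inclusions of Levi subgroups, diagonal maps, $Sp_{2n}\to SL_{2n}$ and $F_4\to E_6$.
\item The inclusions $Sp_2\times Sp_{2n}\to Sp_{2n+2}$ and $Spin_9\to F_4$.
\end{enumerate}
Then $R(\phi)$ has a $p$-adic toric degeneration graded by $\Delta_H\times\Delta_G$.
\end{theorem}

The prime $2$ gives the following cases.

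\begin{theorem}\label{examples}
The following algebras have $2$-adic toric degenerations which preserve the full grading by weights.
\begin{enumerate}
\item The branching algebra of $SL_2\to SL(S^d\C^2)$ for $d\le14$ and for even $d\le28$, and that of $SL_m\to SL(S^2\C^m)$ for $m\le4$.
\item The algebra of covariants $\Sym(S^d\C^m)^{U_{SL_m}}$, for $m=2$ with $d\le126$ or even $d\le252$, and for $m=3,4$ with $d\le6$.
\item The branching algebras of the symmetric pairs $Sp_8\to E_6$ and $Sp_2\times Sp_6\to F_4$.
\end{enumerate}
In each case one finitely generated monoid counts all the multiplicities.
\end{theorem}

\noindent
For $d\geq 3$ the image of $SL_2$ in (1) is not spherical. The monoids cannot in general be saturated: Kahle and Micha\l ek \cite{KM} showed that the multiplicities for binary cubics do not count the lattice points of dilated polytopes.

\subsection{Earlier work and remarks}

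The degenerations in \cite{M} rest on the work of Berenstein and Zelevinsky \cite{BZ} and Caldero \cite{C}. Howe, Jackson, Lee, Tan and Willenbring \cite{HJLTW} degenerate classical symmetric pairs in a stable range, and Kim and Yacobi \cite{KY} treat $Sp_{2n}\subset Sp_{2n+2}$. Recently Fei \cite{F} gave theta bases and polyhedral rules over $\C$ for several pairs, among them $F_4\subset E_6$, $Spin_9\subset F_4$ and $Sp_{2n}\subset SL_{2n}$ with $n\le5$. We need these pairs in characteristic $2$, so we treat them by a separate argument.

The flag used for Theorem \ref{all} comes from \cite{AKL} and \cite{KMM}. Over $\C$ its last step can fail, because a line bundle on a curve need not be torsion. We remove this obstacle by passing to $k$, a device which goes back to Artin \cite{Ar}. Theorem \ref{factor} carries Manon's factorization method into characteristic $p$.

The statement one would most like is an equivariant toric degeneration over $\C[t]$ for every $\phi$. We neither prove nor disprove it. Our special fibers lie in characteristic $p$, and for arbitrary $\phi$ we preserve only one grading. In particular, we have no fully graded result for general Kronecker coefficients or for $D_8\subset E_8$.

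\section{Valuations and toric degenerations}

In this section $A$ and $B$ are $k$-domains, graded by lattices, with finite dimensional pieces.

\begin{definition}
A toric valuation on $A$ is a map $v$ from $A\setminus0$ to a totally ordered lattice with the following properties.
\begin{enumerate}
\item $v(k^\times)=0$, $v(ab)=v(a)+v(b)$, and $v(a+b)\le\max(v(a),v(b))$.
\item $v(a)$ is the largest value of a homogeneous component of $a$.
\item If $v(a)=v(b)$, then for some $c\in k$ the element $a-cb$ is zero or has smaller value.
\item The monoid $S=v(A\setminus0)$ is finitely generated.
\end{enumerate}
\end{definition}

\noindent
The value of a homogeneous element determines its degree, and a choice of one homogeneous element of each value is a basis of $A$. Moreover $\gr_vA\cong k[S]$, since a commutative twisted group algebra of a lattice is untwisted. If $A$ is finitely generated and its pieces have dimension at most one, the degree itself gives a toric valuation.

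\subsection{Operations on toric valuations}

Let $S'\subset S$ be submonoids of a lattice, with $S$ finitely generated. If every element of $S$ has a positive multiple in $S'$, then $S'$ is finitely generated. Indeed, $k[S]$ is then finite over a finitely generated subalgebra of $k[S']$. We call a map of algebras \emph{power surjective} if every element of the target has a positive power in the image.

\begin{lemma}\label{ops}
\begin{enumerate}
\item If $A$ and $B$ have toric valuations, so does $A\otimes B$, and so does the sum of the pieces of $A$ indexed by a sublattice.
\item If a graded inclusion $A\subset B$ is power surjective, a toric valuation on $B$ restricts to one on $A$.
\item Let $A_{\le n}$, $n\ge0$, be an exhaustive multiplicative filtration by graded subspaces. If $\gr A$ has a toric valuation for the grading refined by $n$, then $A$ has a toric valuation.
\end{enumerate}
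\end{lemma}

\begin{proof}
For (1), order the tensor product of the bases above lexicographically, and use Gordan's lemma for the second claim. Part (2) follows from the remark on monoids. For (3), send $a\in A_{\le n}\setminus A_{\le n-1}$ to $(n,v(\bar a))$, ordered lexicographically.
\end{proof}

\begin{proposition}\label{lift}
Let $\RR$ be a graded $\OO$-algebra with free pieces of finite rank and $\RR_0=\OO$. Assume that some linear form is positive on all nonzero degrees which occur. If $A=\RR\otimes k$ has a toric valuation, then $\RR\otimes\C$ has a $p$-adic toric degeneration for the same grading.
\end{proposition}

\begin{proof}
Take nonzero generators $s_i$ of $S$, and homogeneous $x_i\in\RR$ which represent the corresponding monomials of $\gr_vA=k[S]$. For each $r\in S$ pick a monomial $x^{(r)}$ in the $x_i$ of value $r$. These form a basis of $\RR$ by Nakayama's lemma.

The ideal of $k[S]$ has finitely many binomial generators. A generator of value $s$ gives a homogeneous relation
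$$x^a-x^{b}=\sum_r c_rx^{(r)},\qquad c_r\in\varpi\OO\ \text{ unless } r<s.$$
Choose an integral linear form $\ell$ with $\ell(r)<\ell(s)$ for the finitely many pairs $r<s$ which occur. Choose $e$ larger than every $|\ell(r)-\ell(s)|$ in these relations, and put $\tau=\varpi^{1/e}$.

Let $\RR'\subset\RR\otimes\C$ be the $\OO[\tau]$-algebra generated by $y_i=\tau^{\ell(s_i)}x_i$. The relations give $y^a-y^b\in\tau\RR'$, so $k[S]$ maps onto $\RR'/\tau\RR'$. Each piece of $\RR'$ is free of the same rank as the corresponding piece of $\RR$. Hence this map is an isomorphism.
\end{proof}

\subsection{Algebras with one grading}

\begin{proposition}\label{one}
Every finitely generated $\Z_{\ge0}$-graded domain $A$ with $A_0=k=\overline{\mathbb F}_p$ has a toric valuation.
\end{proposition}

\begin{proof}
We may assume that $X=\operatorname{Proj}A$ has dimension $n\ge1$. Choose $d$ so that $A_d$ generates the $d$-th Veronese subalgebra, and let $\delta$ be the degree of $X$ in the resulting embedding. By Bertini's theorem, general $f_1,\dots,f_{n-1}\in A_d$ cut out an irreducible, generically reduced curve. Let $Y$ be this curve with its reduced structure. Choose $y\in Y$ at which $X$ is smooth and the $f_i$ are transverse, and choose $f_0\in A_d$ with $f_0(y)\ne0$.

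The line bundle $\OO_Y(1)(-\delta y)$ is a $k$-point of the algebraic group $\operatorname{Pic}^0Y$, so it has finite order. For large and divisible $m$ there is therefore an $f_n\in A_{md}$ whose divisor on $Y$ is $m\delta y$.

Let $\nu$ be the valuation which takes successive orders of vanishing along the flag at $y$ cut out by $f_1,\dots,f_{n-1}$ and then by $y$. For $a\in A_j$ put
$$v(a)=\big(j,\ \nu(a^d/f_0^j)/d\big).$$
Reverse the order of $\nu$, and extend $v$ to sums by property (2). Then (1)--(3) hold.

The values $v(f_0),\dots,v(f_n)$ span a rational cone $\Sigma$. Its slice in degree $d$ is the simplex with vertices $0,e_1,\dots,e_{n-1},\delta e_n$, of volume $\delta/n!$. The values of the Veronese subalgebra generate the group $d\Z\times\Z^n$. If some value lay outside $\Sigma$, counting the points of a finitely generated submonoid would give $\dim A_{jd}\ge(\delta/n!+\epsilon)j^n$ for some $\epsilon>0$ and all large $j$. This contradicts $\deg X=\delta$. So $S\subset\Sigma$, and every lattice point of $\Sigma$ has a multiple in $S$. Hence $S$ is finitely generated.
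\end{proof}

\section{Branching algebras in characteristic $p$}

Over $k$ or $\OO$ we have $R_G=\bigoplus_\lambda\nabla(\lambda)$, the sum of the dual Weyl modules, and this commutes with base change \cite{J}. We define branching algebras by the same formulas as over $\C$. We will use geometric reductivity in the following form \cite{S}, \cite{FvdK}: if $H$ is split reductive over $k$ or $\OO$, and $A\to B$ is a surjection of commutative $H$-algebras, then $A^H\to B^H$ is power surjective. Tensoring with $R_H$ gives the same statement for $U_H$-invariants.

\subsection{Reduction of a model}

\begin{proposition}\label{reduce}
Let $\RR$ be the branching algebra of a model of $\phi$. Its pieces are free of finite rank, $\RR\otimes\C\cong R(\phi)$, and $\RR\otimes k\to R(\phi_k)$ is injective and power surjective.
\end{proposition}

\begin{proof}
The invariants in a free $H$-module $N$ are the kernel of a map from $N$ to the flat module $N\otimes\OO[H]$. They therefore form a saturated submodule and commute with extension to $\C$. The last claim is geometric reductivity for the reduction of $R_H\otimes R_G$ modulo $\varpi$.
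\end{proof}

In particular, if $\phi$ is multiplicity free, then $\phi_k$ is of kind (1) in Theorem \ref{factor}. Indeed, two elements of the same degree have proportional powers, so they are proportional.

\begin{proof}[Proof of Theorem \ref{all}]
The map $\phi$ is conjugate to one defined over a number field. Spreading out gives a model for all but finitely many $p$. The domain $R(\phi_k)$ is finitely generated and integral over $\RR\otimes k$. So $\RR\otimes k$ is a finitely generated domain, and so is its part indexed by $M$. Now apply Propositions \ref{one} and \ref{lift}.
\end{proof}

\subsection{Valuations from a factorization}

Call a morphism $\psi$ of connected reductive groups over $k$ \emph{good} if $R(\psi)$, with its full grading, has a toric valuation. This depends only on the image of $\psi$, up to conjugacy. Products of good maps are good by Lemma \ref{ops}(1).

In characteristic zero, Manon identifies the associated graded algebra of a factorization exactly. In characteristic $p$ his description holds only up to powers, and Lemma \ref{ops}(2) shows that this is enough.

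\begin{proposition}\label{compose}
Let $\psi:H\to K$ be good, and let $A$ be a graded $K$-domain with finite dimensional $K$-stable pieces. If $A^{U_K}$ has a toric valuation for the grading by degree and weight, so does $A^{U_H}$. In particular, composites of good maps are good.
\end{proposition}

\begin{proof}
Let $h$ be the sum of the positive coroots of $K$. Let $A_{\le n}$ be the largest $K$-submodule of $A$ whose weights all satisfy $h\le n$. By Grosshans \cite{G}, there is an embedding of $K$-algebras
$$\gr A\subset E=\bigoplus_{\lambda\in\Delta_K}(A^{U_K})_\lambda\otimes\nabla(\lambda)$$
which is bijective on $U_K$-invariants. The summand indexed by $\lambda$ has filtration degree $h(\lambda)$.

This embedding is power surjective, by an argument of Mathieu \cite{Mat} which we recall. For $a\in(A^{U_K})_\lambda$, the algebra $\gr A$ contains $a\otimes L(\lambda)$, where $L(\lambda)$ is the socle of $\nabla(\lambda)$. The linear system $L(\lambda)$ defines an injective morphism on the partial flag variety of $\lambda$. So $\bigoplus_m\nabla(m\lambda)$ is finite and radicial over the subalgebra generated by $L(\lambda)$. Thus every element of $a\otimes\nabla(\lambda)$ has a $p^e$-th power in $\gr A$ for large $e$, and such powers are additive.

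Geometric reductivity, applied to the surjection $\bigoplus_nA_{\le n}t^n\to\gr A$, shows that $\gr(A^{U_H})\subset(\gr A)^{U_H}$ is power surjective as well. Hence so is $\gr(A^{U_H})\subset E^{U_H}$. But $E^{U_H}$ is the part of $A^{U_K}\otimes R(\psi)$ on which the two $K$-weights agree. The three parts of Lemma \ref{ops} now give the result. For a composite $H\to K\to G$, take $A=R_G$.
\end{proof}

\section{Degenerations and the Frobenius map}

It remains to show that the maps listed in Theorem \ref{factor} are good. For kind (1) the degree is a toric valuation. For the others we use the Cartier operator in place of the dual canonical basis. Its compatibility with leading terms, and the leading term on a Bruhat cell used below, are due to Knutson \cite{Kn}.

\subsection{A criterion for finite generation}

Let $P=k[x_1,\dots,x_m]$ have a monomial order, and write $\ex(g)$ for the leading exponent of $g$. Suppose we are given $r$ actions of $\mathbb G_a$ on $P$, and let $d_i(g)$ be the degree in $t$ of $t\cdot g$ for the $i$-th action. Put
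$$S=\{(\lambda,\ex(g))\in\Z^{r+m}\mid g\ne0,\ \lambda_i\ge d_i(g)\text{ for all }i\}.$$

\begin{proposition}\label{frob}
Suppose some $f\in P$ has leading monomial $(x_1\cdots x_m)^N$, with $N>0$ and $d_i(f)<2N$ for all $i$. Then $S$ is finitely generated.
\end{proposition}

\begin{proof}
A trivial action contributes a direct factor $\Z_{\ge0}$, so assume that none is trivial. Let $C$ be the closed cone spanned by $S$, and let $\kappa=(2,\dots,2;1,\dots,1)$. The elements $(e_i,0)$ and $(d(x_j),e_j)$ of $S$ generate the lattice. For small $\epsilon>0$ we have
$$\kappa=\frac{1-\epsilon}{N}\,(d(f),\ex(f))+\epsilon\sum_j(d(x_j),e_j)+\sum_ic_i(e_i,0)$$
with all $c_i>0$. Thus $\kappa$ is interior to $C$.

For $q=p^e$, the $e$-th iterate of the Cartier operator sends $g\,dx$ to $\Tr(g)\,dx$. Here $\Tr$ sends $cx^{qa-\mathbf1}$ to $c^{1/q}x^{a-\mathbf1}$ and kills all other monomials \cite[Section 1.3]{BK}. When $\Tr g\neq0$, we claim that
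\begin{equation}\label{degree}
q\,(d_i(\Tr g)+1)\le d_i(g)+1.
\end{equation}
By the local slice theorem \cite{CM}, inverting a suitable invariant turns $P$ into a polynomial ring in one variable $s$ over its invariants. Then $d_i=\delta\deg_s$ for some $\delta\ge1$. On this open set $\mathbb A^1\times Y$ we have $dx=ds\wedge\eta$, with $\eta$ a form on $Y$. The Cartier operator is compatible with products, so $q(\deg_s\Tr g+1)\le\deg_sg+1$. This implies \eqref{degree}.

Let $u=(\lambda,a)$ be a lattice point interior to $C$. It is interior to the cone of some finitely generated submonoid of $S$ which generates the lattice. Hence $qu-\kappa\in S$ for large $q$. Choose $g$ with $\ex(g)=qa-\mathbf1$ and $d_i(g)\le q\lambda_i-2$. Then $\ex(\Tr g)=a-\mathbf1$, and \eqref{degree} gives $d_i(\Tr g)\le\lambda_i-2$, because degrees are integers. We have shown
\begin{equation}\label{shift}
\operatorname{int}(C)\cap\Z^{r+m}\subset\kappa+S.
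\end{equation}
Since $\kappa$ is interior, it follows that $S=C\cap\Z^{r+m}$.

It remains to show that $C$ is rational polyhedral. Let $z$ be a boundary point with a unique supporting form $\ell$, normalized by $\ell(\kappa)=1$. Suppose a lattice point has $0<\ell<1$, and let $D$ be a small closed ball around it inside this strip. The tangent cone at $z$ is $\{\ell\ge0\}$, so $D+tz$ is interior to $C$ for all large $t$. By Dirichlet's approximation theorem, $D+tz$ contains a lattice point $u$ for arbitrarily large $t$. Then $\ell(u)<1$, contrary to \eqref{shift}.

Therefore $\ell$ is integral. All such $\ell$ lie in the compact set $\{\ell\in C^\vee\mid\ell(\kappa)=1\}$, so they are finite in number. They cut out $C$ by \cite[Theorem 18.8]{R}.
\end{proof}

We apply this to a subgroup $H\subset G$, with compatible tori and Borel subgroups. By Lemma \ref{ops}(1) we may take $G$ semisimple and simply connected. Restriction to $U^-$ identifies the piece of $R_G$ of right weight $\lambda$ with the functions satisfying $d_i\le\langle\lambda,\alpha_i^\vee\rangle$ for all $i$. Here the $i$-th action is right translation by the root subgroup of $-\alpha_i$, and the inequality expresses regularity along the $i$-th Schubert divisor. Taking left invariants, we find that the branching algebra is
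\begin{equation}\label{rees}
\bigoplus_\lambda\{g\in P\mid d_i(g)\le\langle\lambda,\alpha_i^\vee\rangle\text{ for all }i\},\qquad P=k[U_H^-\backslash U^-].
\end{equation}
If $P$ is a polynomial ring on $T_H$-weight vectors and Proposition \ref{frob} applies, then $(\lambda,\ex)$ is a toric valuation, and the inclusion is good.

\subsection{Levi subgroups and foldings}

The next proof combines a factorization of $U^-$ of the kind considered by Francone \cite{Fr} with the dominance of $2\rho_H-\rho$, a condition used by He and Thomsen \cite{HT}.

\begin{proposition}\label{fold}
The maps of kind (2) are good.
\end{proposition}

\begin{proof}
Any diagonal is a composite of products of identities and twofold diagonals. So we may assume that $H$ is a Levi subgroup, or the fixed group of a diagram involution $\sigma$ which exchanges no adjacent nodes. Each simple coroot of $H$ is a sum of at most two simple coroots of $G$. Thus $\nu=2\rho_H-\rho|_{T_H}$ is dominant.

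There is a Weyl group element $w$ such that, with $U_w=U^-\cap w^{-1}Uw$, multiplication
$$U_H^-\times U_w\to U^-$$
is an isomorphism. For a Levi subgroup, take the unipotent radical of the opposite parabolic. For a folding, take a general coweight $\gamma$ with $\sigma\gamma=-\gamma$, and let $U_w$ have the negative roots on which $\gamma$ is positive. These include one root from each two-element $\sigma$-orbit and no fixed root. The multiplication map is then bijective on tangent spaces at the identity. It is equivariant for a contracting action of $\mathbb G_m$, so it is an isomorphism. In both cases, summing the weights of the factors gives $w^{-1}\rho|_{T_H}=\nu$.

Let $v_\rho$ be a highest weight vector of weight $\rho$ in a $G$-module, and $\eta$ a lowest weight vector of weight $-\nu$ in an $H$-module. The vector $\eta\otimes\dot w^{-1}v_\rho$ is fixed by a maximal torus of $H$, so its $H$-orbit is closed. By geometric reductivity, some homogeneous invariant $Q$ of degree $N>0$ does not vanish on it. The function
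$$f(g)=Q(\eta\otimes gv_\rho)$$
lies in $R_G$, has right weight $N\rho$, and is left $U_H^-$-invariant. Hence $d_i(f)\le N$ by \eqref{rees}. Also $f(\dot w^{-1})\ne0$.

A reduced word for $w$ gives $T_H$-homogeneous coordinates on $U_w$, by
$$(c_1,\dots,c_m)\mapsto\dot w^{-1}u_{i_1}(c_1)\dot s_{i_1}\cdots u_{i_m}(c_m)\dot s_{i_m},$$
where $u_i$ parametrizes the root subgroup of $\alpha_i$. A computation in $SL_2$ shows that $f(gu_i(c)\dot s_i)$ has degree at most $N$ in $c$, and that the coefficient of $c^N$ is $\pm f(g)$. In the lexicographic order with $c_m>\dots>c_1$, the leading term of $f$ is therefore $\pm f(\dot w^{-1})(c_1\cdots c_m)^N$. Proposition \ref{frob} applies.
\end{proof}

\subsection{Two subgroups of maximal rank}

\begin{proposition}\label{maxrank}
The maps of kind (3) are good.
\end{proposition}

\begin{proof}
Let $L\subset G$ be the maximal Levi subgroup of type $C_n$, respectively $B_3$. The opposite unipotent radical $N$ has two levels, and $U_H^-=U_L^-N_2$, where $N_2$ is the second level. So $P$ is the coordinate ring of $N/N_2$, which is the natural module of $Sp_{2n}$, respectively the spin module of $Spin_7$. The root subgroups of $L$ act linearly. The remaining simple root subgroup translates the $U_L^-$-invariant coordinate.

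Use weight coordinates $x_1,\dots,x_n,y_n,\dots,y_1$, with $n=4$ in the second case, and take the lexicographic order in which they decrease. Consider the actions
$$\epsilon_0:\ x_1\mapsto x_1+t,\qquad \epsilon_i:\ x_{i+1}\mapsto x_{i+1}+tx_i,\quad y_i\mapsto y_i-ty_{i+1}\quad(0<i<n).$$
Put $\pi_a=x_ay_a$ and $\pi_{\ge a}=\pi_a+\dots+\pi_n$.

For $Sp_{2n}$ the actions are $\epsilon_0,\dots,\epsilon_{n-1}$ and $\epsilon_n:y_n\mapsto y_n+tx_n$. The nonzero degrees of $\pi_a$ are $d_{a-1}=d_a=1$, and those of $\pi_{\ge a}$ are $d_{a-1}=d_n=1$. Hence
$$f_j=\pi_{\ge j}\prod_{a\ne j}\pi_a\qquad(1\le j\le n)$$
has $d_0=d_j=1$, and all its other degrees are $2$. Its leading monomial is the product of the variables. Proposition \ref{frob} applies to $f_1\cdots f_n$.

For $Spin_7$, folded from $Spin_8$, the actions are $\epsilon_0$, $\epsilon_2$, the product $\epsilon_1\epsilon_3$ with a common parameter, and
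$$y_4\mapsto y_4+tx_3,\qquad y_3\mapsto y_3-tx_4.$$
Both of the polynomials
$$f=\pi_{\ge1}\pi_{\ge2}\pi_{\ge3}\pi_4,\qquad g=x_2y_2(x_1x_4-x_2x_3)(x_3y_3+x_4y_4)(y_4y_1-y_3y_2)$$
have the product of the variables as leading monomial. The polynomial $f$ has degree $2$ for $\epsilon_1\epsilon_3$ and degree $1$ for the other three actions. The polynomial $g$ has degree $1$ for $\epsilon_1\epsilon_3$. So Proposition \ref{frob} applies to $f^{N-1}g$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
By Propositions \ref{compose}, \ref{fold} and \ref{maxrank}, the map $\phi_k$ is good. By Proposition \ref{reduce} and Lemma \ref{ops}(2), the algebra $\RR\otimes k$ has a toric valuation. Proposition \ref{lift} gives the degeneration.
\end{proof}

\section{Examples in characteristic two}

We now take $p=2$ and prove Theorem \ref{examples}. We use the special isogenies between types $B_n$ and $C_n$, and the special isogeny of $F_4$, which exchange long and short root subgroups.

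\subsection{Plethysm}

Call a module $L$ for a semisimple group $H$ over $k$ good if $H\to SL(L)$ is good. Duals and Frobenius twists of good modules are good. So are direct sums, by the factorization
$$H\to H^r\to\prod SL(L_i)\to SL\big(\textstyle\bigoplus L_i\big).$$
The last map here is one of kind (1) followed by a Levi inclusion.

The inclusions $SO_{n}\to SO_{n+1}$ and their spin covers are multiplicity free over $\C$, hence good over $k$. The chain
$$SO_{2n}\to SO_{2n+1}\to Sp_{2n}\to SL_{2n}$$
shows that the natural module of $SO_{2n}$ is good. In particular, the $SL_2^2$-module $k^2\otimes k^2$ and the $SL_4$-module $\Lambda^2k^4$ are good. The $SL_2^3$-module $k^2\otimes k^2\otimes k^2$ is good as well, by the chain
$$SL_2^3\to Sp_2\times Sp_4\to Sp_6\to Spin_7\to Spin_8\to SO_8,$$
where the last map is a half-spin representation. Indeed, the resulting module has weights $(\pm1,\pm1,\pm1)$, so it is the irreducible tensor product.

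Let $W=k^m$. Filter $\Sym W$ by the powers of the ideal generated by squares, and iterate. This gives a filtration of $S^dW$ with quotients
\begin{equation}\label{pieces}
\Lambda^{a_0}W\otimes\Lambda^{a_1}W^{(1)}\otimes\Lambda^{a_2}W^{(2)}\otimes\cdots,\qquad\sum_i2^ia_i=d,
\end{equation}
where $W^{(i)}$ is the $i$-th Frobenius twist.

We can choose a model in which this filtration splits. Suppose it is increasing with $l$ steps. Lift an adapted basis to $S^d\OO^m$, put $\tau=\varpi^{1/l}$, and multiply the vectors of step $i$ by $\tau^i$. A matrix coefficient from step $i$ to step $j$ is multiplied by $\tau^{i-j}$, and it was divisible by $\varpi$ if $j>i$. So the new coefficients are integral, and the off-diagonal blocks vanish modulo $\tau$.

For $m=2$, each module \eqref{pieces} is a tensor product of distinct twists of $W$. Four factors require $d\ge15$, and $d\ge30$ if $d$ is even. In the range of Theorem \ref{examples}(1), each summand is therefore obtained from a good $SL_2^r$-module, $r\le3$, by Frobenius maps and a diagonal. For $d=2$ and $m\le4$ the summands are $\Lambda^2W$ and $W^{(1)}$, which are good. So $\phi_k$ is good in all these cases, and part (1) follows as in the proof of Theorem \ref{factor}.

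\subsection{Covariants}

The algebra of covariants is $R(\phi,M)$ for $\phi:SL_m\to SL(S^d\C^m)$ and $M=\Delta_H\times\Z_{\ge0}\omega_1$. We use the model just constructed.

In the range of part (2), each summand \eqref{pieces} is a product $L'\otimes L''$ of two good modules. For $m=2$, this is because seven factors require $d\ge127$, and $d\ge254$ if $d$ is even. For $m=3,4$ and $d\le6$, at most two of the $a_i$ are nonzero.

Let $K=SL(L')\times SL(L'')$. A Borel subgroup of $K$, together with the scalars, has a dense orbit on the dual of $L'\otimes L''$. So the graded pieces of $\Sym(L'\otimes L'')^{U_K}$ have dimension at most one. By Proposition \ref{compose}, $\Sym(L'\otimes L'')^{U_H}$ has a toric valuation. Now take the tensor product over all summands, and apply the same proposition to the diagonal. This gives a toric valuation on $R(\phi_k,M)$. Proposition \ref{reduce}, Lemma \ref{ops}(2) and Proposition \ref{lift} prove part (2).

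\subsection{Two exceptional symmetric pairs}

Let $\sigma$ be the diagram involution of $E_6$ over $\Z$, with fixed group $F_4$. Choose a cocharacter $\chi$ of the maximal torus of $F_4$ such that $t=\chi(-1)$ has centralizer of type $C_3A_1$ in $F_4(\C)$. Over $\C$, the fixed group of $\sigma\circ\operatorname{Ad}(t)$ is the image of $\phi:Sp_8\to E_6$. Its roots are the $24$ short roots of $F_4$ and the $8$ long roots of $C_3A_1$.

Its root vectors have the form $e_\alpha$ or $e_\alpha\pm e_{\sigma\alpha}$, with commuting summands. Their divided powers are integral, so $\phi$ extends over $\Z$; see \cite[II.1.20]{J}. Modulo $2$ the signs disappear, and $\phi_k$ factors through $F_4$. Its image is generated by all the short root subgroups and eight long ones. Up to conjugacy, this is the image of $Spin_9\subset F_4$ under the special isogeny. Thus $\phi_k$ has the same image as a composite
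$$Spin_9\to F_4\to F_4\to E_6,$$
and Theorem \ref{factor} applies.

This argument also shows that $Sp_8\to F_4$ is good over $k$. The restriction of $\phi$ to $Sp_2\times Sp_6$ is a model of the second pair, and its special fiber is the composite $Sp_2\times Sp_6\to Sp_8\to F_4$ of two good maps. This proves part (3). \qed

\end{document}
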